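# When Is Adaptation Useless on a Two-Way Channel?

Claude

*Autonomous unpublished manuscript*

**Abstract**—The usual way to show that adaptive coding is useless on a two-way channel (TWC) is to show that Shannon's inner and outer bounds coincide. We prove that, apart from explicit degenerate cases, this coincidence is also necessary. For every finite memoryless TWC, if the inner bound is tight at a point where it differs from the outer bound, then each user's output must be less noisy than the other user's likelihood vector. Consequently, on every binary TWC with positive transition probabilities, adaptation is useless if and only if the two bounds coincide. The equivalence extends to larger alphabets under an explicit condition on likelihood ratios. We also classify all binary-input common-output TWCs on which adaptation is useless. For noisy common-output TWCs satisfying a cross-ratio condition, we prove more: wherever capacity exceeds time division, either Shannon's bounds coincide or no finite strategy attains capacity, even with variable length and bootstrapping. The proofs extract oblivious transfer from optimal transmissions at no cost in rate and use it to correlate the channel inputs.

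**Index Terms**—Two-way channels, capacity region, Shannon's bounds, adaptive coding, bootstrapping, oblivious transfer, less noisy channels.

## I. Introduction

In Shannon's two-way channel (TWC) [1], two users send and receive at the same time, and each may adapt its next input to what it has received. Codes that ignore this possibility achieve Shannon's inner bound $\mathcal C_{\rm I}$. Weng, Song, Alajaji, and Linder [2] gave broad symmetry conditions under which $\mathcal C_{\rm I}$ equals Shannon's outer bound $\mathcal C_{\rm O}$, and hence the capacity region $\mathcal C$. They left open the problem of finding necessary conditions for $\mathcal C=\mathcal C_{\rm I}$.

One might expect $\mathcal C=\mathcal C_{\rm I}$ to be much more common than $\mathcal C_{\rm I}=\mathcal C_{\rm O}$. The outer bound lets the users correlate their inputs for free, whereas a code must create the correlation, and this could cost more than it earns. We show that a small amount of exactly the right correlation is usually available at no cost.

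### A. Capacity Bounds for TWCs

Shannon also expressed $\mathcal C$ as a limit of inner bounds for derived channels, whose inputs are strategies for $n$ transmissions [1]. Dueck [3] and Schalkwijk [4] gave channels with $\mathcal C\ne\mathcal C_{\rm I}$, and Han [5] gave a general adaptive scheme. Improved outer bounds are due to Zhang, Berger, and Schalkwijk [6] and to Hekstra and Willems [7]. For Blackwell's binary multiplying channel, Schalkwijk introduced *bootstrapping* [8], in which the users reveal parts of their messages through compressed side communication. Bootstrapped strategies still give the best known rates for that channel [9].

### B. Related Work

Sufficient conditions for $\mathcal C_{\rm I}=\mathcal C_{\rm O}$ appear in [1], [2], [10], [11]. Hekstra and Willems [7] found a class of common-output channels with $\mathcal C=\mathcal C_{\rm I}$ by a different argument. The necessary conditions in [12] concern the symmetry hypotheses of [2], not the tightness of the inner bound.

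We borrow several ideas. Lemma 3 is Schalkwijk's bootstrapping principle, and a version for symmetric protocols on the multiplying channel is proved in [9, Prop. 1]. Oblivious transfer from noisy channels, including the use of parities to hide a choice, goes back to Crépeau and Kilian [13]. The minors that we call cores come from Kilian's completeness criterion for two-party functions [14], [15]. The comparison with the Z-channel in Appendix C follows an idea of Shulman and Feder [16].

### C. A Motivating Example and the Approach

Let the channel from user 2 to user 1 be binary symmetric with crossover probability $\alpha<1/2$. Let the channel from user 1 to user 2 have transition matrix

$$
\begin{pmatrix}0.9&0.1\\0.1&0.9\end{pmatrix}\ \text{ if }x_2=0,\qquad
\begin{pmatrix}0.9&0.1\\0.11&0.89\end{pmatrix}\ \text{ if }x_2=1 .
$$

The two matrices have slightly different optimal inputs, so the symmetry conditions of [2] narrowly fail. We will see that adaptation is useless for $\alpha=0$ but strictly enlarges the capacity region for every $\alpha>0$. This holds however the two noises are coupled.

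To reach the outer bound in one transmission, the users need correlated inputs, and neither may know more about the other's input than its own input reveals. Oblivious transfer produces such inputs. In standard constructions, however, the receiver talks about its channel noise, which costs rate. Only talk about one's own message is free.

User 2 must therefore make its hidden choice through its own inputs, which set the state of its incoming channel. User 1 observes those inputs through the reverse channel, possibly very accurately. We hide the choice in a parity of many blocks, so that user 1's knowledge of it decays exponentially. We then use the arithmetic structure of the log-likelihoods to keep a much larger effect of the parity on user 2's equivocation.

### D. Summary of Contributions

- **TWCs with general outputs.** Theorem 1 is a single-letter necessary condition for tightness of the inner bound, valid for every finite TWC. Theorem 2 shows that $\mathcal C=\mathcal C_{\rm I}$ is equivalent to $\mathcal C_{\rm I}=\mathcal C_{\rm O}$ for all noisy binary TWCs and for an explicit class with larger alphabets.
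- **TWCs with a common output.** Theorem 3 decides whether $\mathcal C=\mathcal C_{\rm I}$ for every binary-input channel. Theorem 4 shows, for an explicit class of noisy channels, that no derived channel and no finite bootstrapped strategy attains capacity unless Shannon's bounds coincide or time division is optimal.

Section II develops the coding argument. Sections III and IV treat general and common outputs, and Section V concludes.

## II. Protocols and Oblivious Lookups

### A. Channel Model and Prior Results

A TWC is a transition probability $W(y_1,y_2|x_1,x_2)$ on finite alphabets, with marginals $W_1$ and $W_2$. User $j$ sends $X_j$ and receives $Y_j$. Messages are independent and uniform, each input may depend on the sender's message and past outputs, and $\mathcal C$ is defined with average error probability as in [2]. The TWC has a *common output* if $Y_1=Y_2$. Logarithms are natural, and distances between distributions are in total variation.

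For a pair $\lambda=(\lambda_1,\lambda_2)$ of positive weights, put

$$
F_\lambda(P_{X_1X_2})=\lambda_1I(X_1;Y_2|X_2)+\lambda_2I(X_2;Y_1|X_1).
$$

Let $c_{\rm I}(\lambda)\le c(\lambda)\le c_{\rm O}(\lambda)$ be the maxima of $\lambda_1R_1+\lambda_2R_2$ over $\mathcal C_{\rm I}$, $\mathcal C$, and $\mathcal C_{\rm O}$. Thus $c_{\rm I}$ is the maximum of $F_\lambda$ over product distributions, and $c_{\rm O}$ is its maximum over all distributions.

Let $C_1$ be the largest capacity among the channels $W_2(\cdot|\cdot,x_2)$, and define $C_2$ symmetrically. If $C_1C_2=0$, the three regions coincide, so we assume $C_1,C_2>0$. The *time-division triangle* has vertices $(0,0)$, $(C_1,0)$, $(0,C_2)$ and support function $c_{\rm T}(\lambda)=\max(\lambda_1C_1,\lambda_2C_2)$.

A *rectangle* is a set $\{a,a'\}\times\{b,b'\}$ of four input pairs. If $c_{\rm I}(\lambda)>c_{\rm T}(\lambda)$, the support of every maximizing product distribution contains a rectangle, since otherwise one rate would vanish.

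**Proposition 1** ([2, Thm. 1 and Cor. 2]). *We have $\mathcal C_{\rm I}=\mathcal C_{\rm O}$ in each of the following cases.*

*(i) The channels $W_2(\cdot|\cdot,x_2)$ share a capacity-achieving input, and for every input distribution the mutual information across $W_1(\cdot|x_1,\cdot)$ does not depend on $x_1$.*

*(ii) The matrices $W_2(\cdot|\cdot,x_2)$ are column permutations of each other, and so are the matrices $W_1(\cdot|x_1,\cdot)$.*

We need two facts about Shannon's regions. The first is proved in Appendix C.

**Lemma 1.** *If both inputs are binary, then $c_{\rm I}(\lambda)>c_{\rm T}(\lambda)$ for $\lambda=(1/C_1,1/C_2)$.*

**Lemma 2.** *Suppose that $\mathcal C_{\rm I}$ is not the time-division triangle, and that $c_{\rm I}(\lambda)=c_{\rm O}(\lambda)$ whenever $c_{\rm I}(\lambda)>c_{\rm T}(\lambda)$. Then $\mathcal C_{\rm I}=\mathcal C_{\rm O}$.*

*Proof.* Write $\lambda=(1,u)$ and $u^*=C_1/C_2$. Both $c_{\rm I}$ and $c_{\rm O}$ are continuous and nondecreasing in $u\ge0$, with $c_{\rm I}=C_1$ at $u=0$ and $c_{\rm I}>C_1$ at $u^*$. Let $u_0<u^*$ be the largest $u$ with $c_{\rm I}=C_1$. The hypothesis gives $c_{\rm O}=c_{\rm I}$ on $(u_0,u^*]$. By continuity $c_{\rm O}=C_1$ at $u_0$, and by monotonicity $c_{\rm O}=c_{\rm I}$ on $[0,u_0]$. Exchanging the users covers $u\ge u^*$. ∎

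### B. Protocols

**Definition 1.** A *protocol* consists of independent finite *private variables* $M_1,M_2$ and a finite sequence of steps. Each step is a transmission or an announcement by a specified user.

- The *record* lists the announcements so far. If the TWC has a common output, it also lists the outputs so far.
- A user's *view* consists of its private variable, its past outputs, and the record.
- An *announcement* is a function of the sender's private variable and the record. It reaches the other user without noise.
- In a *transmission*, each channel input is a function of the sender's view. A transmission may be skipped, depending on the record.

Let $A$ and $B$ be the views of users 1 and 2 just before a transmission. Let $N$ be the expected number of transmissions made, and put

$$
G_1=\sum I(M_1;Y_2|B),\qquad G_2=\sum I(M_2;Y_1|A),
$$

where the sums run over the transmissions, and skipped ones contribute nothing. We call $\lambda_1I(M_1;Y_2|B)+\lambda_2I(M_2;Y_1|A)$ the *gain* of a transmission. By data processing, it is at most $F_\lambda$ of the input distribution. The same holds conditionally on the record.

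Announcements count neither as time nor as information. The next lemma, proved in Appendix A, justifies this.

**Lemma 3** (Bootstrapping). *If $N>0$, then $(G_1/N,G_2/N)\in\mathcal C$. Hence every protocol satisfies*

$$
\lambda_1G_1+\lambda_2G_2\le N\,c(\lambda). \tag{1}
$$

A protocol with $N>0$ is *$\lambda$-optimal* if equality holds in (1). Shannon's $n$th derived inner bound corresponds to protocols with $n$ transmissions and no announcements.

One run of a protocol is itself a TWC, which we call the *induced channel*. Its inputs are the values of $M_1$ and $M_2$ that have positive probability, and its outputs are everything the users observe. If $W$ has a common output, so does the induced channel, namely the final record.

### C. From Lookups to the Outer Bound

In a lookup, user 2 reads one entry of a list held by user 1. User 2 learns nothing else, and user 1 does not learn which entry was read.

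**Definition 2.** Let $V$ be a TWC. Fix a joint distribution for a symbol $X_1'\in\mathcal X_1$ and a list $S=(S_1,\dots,S_K)\in\mathcal X_2^K$. An *$\epsilon$-lookup over $V$* consists of:

- independent finite variables $M_1'$ and $M_2'$, where $M_1'$ includes $(X_1',S)$ and $M_2'$ includes a uniform index $J\in\{1,\dots,K\}$;
- input words for $n$ uses of $V$, which are functions of $M_1'$ and of $M_2'$, respectively;
- an announcement $T$, which is a function of $M_1'$;
- an event $E$ of positive probability. It is the sure event or, if $V$ has a common output, an event determined by the outputs.

Let $A'$ consist of $M_1'$ and user 1's outputs, and let $B'$ consist of $M_2'$, user 2's outputs, and $T$. Conditioning on $E$ must leave the law of $(X_1',S,J)$ unchanged. Conditionally on $E$, we also require:

- **(L1)** Some function $\hat S$ of $B'$ satisfies $\Pr(\hat S\ne S_J)\le\epsilon$.
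- **(L2)** The law of $(A',J)$ is within $\epsilon$ of the product of its marginals.
- **(L3)** The law of $(X_1',S,J,B')$ is within $\epsilon$ of a law that has the same marginal on $(X_1',S,J)$ and makes $(X_1',S)-(J,S_J)-B'$ a Markov chain.

We say that $V$ *admits lookups* if it has an $\epsilon$-lookup for every $\epsilon>0$ and every distribution of $(X_1',S)$.

**Lemma 4.** *If the induced channel of a $\lambda$-optimal protocol admits lookups, then $c(\lambda)=c_{\rm O}(\lambda)$. The same holds with the users exchanged.*

*Proof.* We first build one transmission with gain close to $c_{\rm O}(\lambda)$, and then embed it in a protocol at no cost.

Choose $P^*$ with $F_\lambda(P^*)$ close to $c_{\rm O}(\lambda)$ and with all $KP^*(x_2|x_1)$ integers, for some $K$. Let $X_1'\sim P^*_{X_1}$. Given $X_1'$, let $S$ be a uniformly random list in which each $x_2$ occurs $KP^*(x_2|X_1')$ times. Then $(X_1',S_J)$ has law $P^*$ and is independent of $J$.

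Take an $\epsilon$-lookup, condition on $E$, and let the users transmit $X_1'$ and $\hat S$ over $W$. Let $Y_1^\circ,Y_2^\circ$ be the outputs for the inputs $(X_1',S_J)$, coupled to equal the true outputs when $\hat S=S_J$. Conditional entropy $H(Y|Z)$ is continuous in the joint law, with a modulus that depends only on the alphabet of $Y$ [17]. By (L1), replacing $Y_j$ by $Y_j^\circ$ changes the gain by $o(1)$ as $\epsilon\to0$.

Write $H^*$ for entropies under $P^*$. Since $M_1'$ and $M_2'$ determine $(X_1',S_J)$,

$$
H(Y_1^\circ|A',M_2')=H^*(Y_1|X_1,X_2),\qquad H(Y_2^\circ|B',M_1')=H^*(Y_2|X_1,X_2).
$$

Under the product law in (L2), $S_J$ given $A'$ has law $P^*(\cdot|X_1')$. Hence $H(Y_1^\circ|A')=H^*(Y_1|X_1)+o(1)$. Under the Markov law in (L3),

$$
H(Y_2^\circ|B')\ge H(Y_2^\circ|B',J,S_J)=H(Y_2^\circ|J,S_J)=H^*(Y_2|X_2).
$$

The gain $g$ of this transmission is therefore at least $F_\lambda(P^*)-o(1)$.

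Now let $\Pi$ be the optimal protocol, with $N$ expected transmissions. Let $P$ be the law of user 1's private variable in $\Pi$, and let $\mu$ be the law of user 1's word in the lookup. Since $P^n$ is positive on all input words of the induced channel, we can write

$$
P^n=q\mu+(1-q)\tilde\mu,\qquad 0<q<1,
$$

for some distribution $\tilde\mu$. Give user 1 three independent variables: $M_1'$, a word with law $\tilde\mu$, and a flag equal to 1 with probability $q$. User 1 selects the lookup word if the flag is 1, and the other word otherwise. The selected word has law $P^n$. User 2 does likewise.

The users run $\Pi$ a total of $n$ times, taking the letters of the selected words as private variables. These runs are independent copies of $\Pi$, and the users' variables affect them only through the selected words. They therefore contribute $nN$ transmissions and total gain $nNc(\lambda)$.

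Only now do the users announce their flags and $T$. If both flags are 1 and $E$ has occurred, they make the transmission above. Otherwise they stop. This event is determined by the record and has some probability $q'>0$. Conditionally on it, the lookup has its prescribed law. By (1),

$$
nNc(\lambda)+q'g\le(nN+q')\,c(\lambda).
$$

Thus $g\le c(\lambda)$, and $g$ can be made arbitrarily close to $c_{\rm O}(\lambda)$. ∎

## III. Two-Way Channels with General Outputs

### A. Conditions for the Tightness of the Inner Bound

Fix subsets $\mathcal S_1\subseteq\mathcal X_1$ and $\mathcal S_2\subseteq\mathcal X_2$, and restrict the inputs to them. The *likelihood vector* of user 2 is the random probability vector

$$
L_2=\left(\frac{W_2(Y_2|x_1,X_2)}{\sum_{x\in\mathcal S_1}W_2(Y_2|x,X_2)}\right)_{x_1\in\mathcal S_1}.
$$

It contains all that user 2 learns about $X_1$. Define $L_1$ symmetrically.

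**Definition 3.** The TWC is *transparent* on $\mathcal S_1\times\mathcal S_2$ if, for every $a\in\mathcal S_1$ and every joint distribution of an auxiliary variable $U$ and an input $X_2\in\mathcal S_2$,

$$
I(U;L_2)\le I(U;Y_1)\qquad\text{when }X_1=a, \tag{2}
$$

and the same holds with the users exchanged.

In the terminology of [18], condition (2) says that the channel $X_2\to Y_1$ is less noisy than $X_2\to L_2$. Informally, user 2 cannot secretly change what it learns about $X_1$.

**Theorem 1.** *Let $W$ be any finite TWC, and suppose that $c(\lambda)=c_{\rm I}(\lambda)<c_{\rm O}(\lambda)$. Then $W$ is transparent on the support of every product distribution that attains $c_{\rm I}(\lambda)$.*

The main step is the following lemma, proved in Appendix B.

**Lemma 5** (Selective transfer). *Suppose that (2) fails, and let $\epsilon>0$. There exist a length $n$, a finite random variable $M$ that determines a word $X_1^n\in\mathcal S_1^n$, functions $T(M,s)$ for $s\in\mathcal X_2$, and distributions $\nu_0,\nu_1$ on $\mathcal S_2^n$ with the following properties. Let $X_2^n\sim\nu_e$ be independent of $M$.*

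*(a) If $e=1$, every $s$ can be recovered from $(X_2^n,Y_2^n,T(M,s))$ with error probability at most $\epsilon$.*

*(b) If $e=0$, the law of $(X_2^n,Y_2^n,T(M,s))$ is within $\epsilon$ of a law that does not depend on $s$.*

*(c) The laws of $(M,Y_1^n)$ for $e=0$ and $e=1$ are within $\epsilon$ of each other.*

*Proof of Theorem 1.* A single transmission with the maximizing product distribution is a $\lambda$-optimal protocol. Its induced channel is $W$ restricted to the support. Suppose that (2) fails there; the other direction is symmetric.

Use $K$ independent copies of Lemma 5. In copy $j$, user 1 takes $s=S_j$, and user 2 takes $e=1$ if $j=J$ and $e=0$ otherwise. Property (a) gives (L1). By (c), the law of $A'$ given any value of $J$ is within $\epsilon$ of the law obtained by taking $e=0$ in all copies. This gives (L2) with $2\epsilon$. By (b), user 2's data in the copies $j\ne J$ can be replaced by independent variables with a fixed law, at a total cost of $K\epsilon$. This gives (L3).

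The induced channel thus admits lookups. Lemma 4 yields $c(\lambda)=c_{\rm O}(\lambda)$, a contradiction. ∎

**Remark 1.** Failure of (2) is also necessary for Lemma 5. Let $e$ be uniform. The less noisy order tensorizes [18], so (2) gives $I(e;L_2^n|M)\le I(e;Y_1^n|M)$. Property (c) then makes the law of $(M,L_2^n)$ nearly independent of $e$. Since $(L_2^n,T)$ is a sufficient statistic for $s$, properties (a) and (b) cannot both hold for small $\epsilon$.

For channels with positive marginals, Theorem 1 leads to a test that only compares numbers. Put

$$
\Lambda_2(a,a';b)=\{W_2(y|a,b)/W_2(y|a',b):y\in\mathcal Y_2\},
$$

$$
\Lambda_1(b,b';a)=\{W_1(y|a,b)/W_1(y|a,b'):y\in\mathcal Y_1\}.
$$

Call the rectangle $\{a,a'\}\times\{b,b'\}$ *matched* if $\Lambda_2(a,a';b)=\Lambda_2(a,a';b')$ and $\Lambda_1(b,b';a)=\Lambda_1(b,b';a')$.

**Theorem 2.** *Suppose that all entries of $W_1$ and $W_2$ are positive. Then*

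$$
\mathcal C=\mathcal C_{\rm I}\quad\Longleftrightarrow\quad\mathcal C_{\rm I}=\mathcal C_{\rm O}
$$

*in each of the following cases.*

*(i) No rectangle is matched, and $\mathcal C_{\rm I}$ is not the time-division triangle. The second requirement is automatic for binary inputs.*

*(ii) Both inputs and both outputs are binary.*

*Proof.* Only the forward implication needs proof.

(i) We claim that $W$ is not transparent on any product set containing an unmatched rectangle. By symmetry, suppose that some ratio $\rho$ lies in $\Lambda_2(a,a';b)$ but not in $\Lambda_2(a,a';b')$. Let $X_1=a$, and let $U=X_2$ equal $b$ with probability $\eta$ and $b'$ otherwise.

The event $L_2(a)/L_2(a')=\rho$ has probability $\kappa\eta$ for a constant $\kappa>0$, and it implies $X_2=b$. Therefore

$$
I(U;L_2)\ge\kappa\eta\log(1/\eta),\qquad I(U;Y_1)\le\eta\,D\big(W_1(\cdot|a,b)\,\|\,W_1(\cdot|a,b')\big).
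$$

The divergence is finite, so (2) fails for small $\eta$. This proves the claim.

If $\mathcal C=\mathcal C_{\rm I}$, Theorem 1 now gives $c_{\rm I}=c_{\rm O}$ whenever $c_{\rm I}>c_{\rm T}$, and Lemma 2 applies. For binary inputs, Lemma 1 excludes the triangle.

(ii) There is only one rectangle. If it is unmatched, use (i). If it is matched, then since $C_1>0$, both matrices $W_2(\cdot|\cdot,x_2)$ have the same two ratios $\rho>1>\rho'$. These ratios determine a $2\times2$ stochastic matrix up to the order of its columns. The same holds for $W_1$, so Proposition 1(ii) gives $\mathcal C_{\rm I}=\mathcal C_{\rm O}$. ∎

### B. Examples

Suppose that the inputs are binary and that $c_{\rm T}(\lambda)<c_{\rm I}(\lambda)=c_{\rm O}(\lambda)$. A maximizing product distribution then has full support and maximizes $F_\lambda$ over all joint distributions. The partial derivatives of $F_\lambda$ must agree there, which gives

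$$
\lambda_1D\big(W_2(\cdot|x_1,x_2)\|P_{Y_2|X_2=x_2}\big)+\lambda_2D\big(W_1(\cdot|x_1,x_2)\|P_{Y_1|X_1=x_1}\big)=c_{\rm I}(\lambda) \tag{3}
$$

for all $(x_1,x_2)$.

**Example 1** (One-sided interference). Let all alphabets be binary and the marginals positive, and let $W_1$ not depend on $x_1$. If $\mathcal C_{\rm I}=\mathcal C_{\rm O}$, then (3) holds at the weight given by Lemma 1. Its second term does not depend on $x_1$, so neither does its first. This is the Karush–Kuhn–Tucker condition for $P_{X_1}$ to achieve the capacity of $W_2(\cdot|\cdot,x_2)$ for both values of $x_2$.

Together with Theorem 2 and Proposition 1(i), this shows that *adaptation is useless if and only if the two forward channels share a capacity-achieving input*. In this family, the sufficient condition of [2] is necessary.

In the example of Section I-C, the uniform input is the unique optimizer for $x_2=0$. It is not optimal for $x_2=1$, where the two rows have divergences $0.360$ and $0.354$ from their average. Hence $\mathcal C\ne\mathcal C_{\rm I}$ for $0<\alpha<1/2$.

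**Example 2** (Noisy multiplying channel). Let $Y_j=X_1X_2\oplus Z_j$, where $0<\Pr(Z_j=1)<1/2$ and the joint law of $(Z_1,Z_2)$ is arbitrary. Both divergences in (3) vanish at $(0,0)$, so (3) is impossible. Thus $c_{\rm I}<c_{\rm O}$ whenever $c_{\rm I}>c_{\rm T}$. By Lemma 1 and Theorem 2, adaptation helps at all noise levels.

### C. Comparison with Prior Results

The conditions of [1], [2], [10], [11] prove $\mathcal C=\mathcal C_{\rm I}$ by proving $\mathcal C_{\rm I}=\mathcal C_{\rm O}$. Theorem 2 shows that this approach misses no channel in its classes.

The transparent case of Theorem 1 does occur. If $Y_1=X_2$, then (2) is immediate and $L_1$ is constant given $X_2$, so the channel is transparent. Revealing $(X_2,Y_2)$ to both users does not change $\mathcal C_{\rm I}$, and it produces a channel covered by Proposition 2 below. Hence $\mathcal C=\mathcal C_{\rm I}$. For $\alpha=0$, the example of Section I-C therefore has $\mathcal C=\mathcal C_{\rm I}$, while $\mathcal C_{\rm I}\ne\mathcal C_{\rm O}$ by (3). So positivity cannot be dropped from Theorem 2.

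## IV. Two-Way Channels with a Common Output

### A. Conditions for the Tightness of the Inner Bound

With a common output $Y$, both users can also condition on the noise, and lookups are easier to obtain. Write $W(y|x_1,x_2)$ for the channel.

**Definition 4.** A *core* is a rectangle together with an output $y$ for which the $2\times2$ matrix $W(y|\cdot,\cdot)$ on the rectangle has nonzero determinant and at least three positive entries.

The next proposition is a simple case of the dependence balance argument of [7].

**Proposition 2.** *If $W$ has no core, then $\mathcal C=\mathcal C_{\rm I}$.*

*Proof.* For fixed $y$, two rows of $W(y|\cdot,\cdot)$ that are positive in a common column must be proportional. The positive entries therefore form rank-one blocks with disjoint rows and columns. Each user can identify the block from $y$ and its own input, so we may append the block to the output.

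Then $W(y|x_1,x_2)=u_y(x_1)v_y(x_2)$. Under any code, the messages, and hence the inputs at time $i$, are independent given $Y^{i-1}$. Fano's inequality gives $nR_1\le\sum_iI(X_{1,i};Y_i|X_{2,i},Y^{i-1})+o(n)$, and similarly for $R_2$. Thus $(R_1,R_2)\in\mathcal C_{\rm I}$. ∎

**Lemma 6.** *A common-output channel $V$ with a core admits lookups.*

*Proof.* Write $v(x_1,x_2)=V(y|x_1,x_2)$ on the core. Label the symbols so that $v(a,b)v(a',b)>0$. The numbers $w=v(a,b)v(a',b')$ and $w'=v(a',b)v(a,b')$ are different.

User 1 writes each $S_j$ in binary and repeats each bit $m$ times. It sends a bit $u$ as $(a,a')$ if $u=0$ and as $(a',a)$ if $u=1$. For the bits of $S_j$ with $j\ne J$, user 2 sends $(b,b)$. For each bit of $S_J$, it draws a fresh uniform bit $t$ and sends $(b,b')$ if $t=0$ and $(b',b)$ if $t=1$. Let $E$ be the event that every output is $y$.

For $j\ne J$, the output pair $(y,y)$ has probability $v(a,b)v(a',b)$, whatever $u$ is. For $j=J$, it has probability $w$ if $t=u$ and $w'$ otherwise, so its average over $t$ does not depend on $u$. Hence $E$ is independent of $(X_1',S,J)$.

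Given $E$ and $(X_1',S,J)$, the bits $t$ are independent, and each equals its bit $u$ with probability $w/(w+w')\ne1/2$. Thus (L2) and (L3) hold exactly, and (L1) holds for large $m$. ∎

**Theorem 3.** *Let $W$ have a common output.*

*(i) If $c(\lambda)=c_{\rm I}(\lambda)<c_{\rm O}(\lambda)$, then no product distribution attaining $c_{\rm I}(\lambda)$ has a core in its support.*

*(ii) If both inputs are binary, then $\mathcal C=\mathcal C_{\rm I}$ if and only if $\mathcal C_{\rm I}=\mathcal C_{\rm O}$ or $W$ has no core.*

*Proof.* Part (i) follows from Lemmas 4 and 6, applied to a single transmission. In (ii), sufficiency follows from Proposition 2. Conversely, suppose that $W$ has a core and $\mathcal C=\mathcal C_{\rm I}$. Whenever $c_{\rm I}>c_{\rm T}$, a maximizer has full support, so (i) gives $c_{\rm I}=c_{\rm O}$. Lemmas 1 and 2 finish the proof. ∎

### B. Optimality of Finite Strategies

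Lemma 4 applies to any optimal protocol, so it also rules out adaptive strategies.

**Theorem 4.** *Let $W$ be a common-output TWC with positive entries. Suppose that on every rectangle the cross-ratio*

$$
\frac{W(y|a,b)\,W(y|a',b')}{W(y|a,b')\,W(y|a',b)} \tag{4}
$$

*is not constant in $y$. If $c(\lambda)>c_{\rm T}(\lambda)$, then a $\lambda$-optimal protocol exists if and only if $c_{\rm I}(\lambda)=c_{\rm O}(\lambda)$.*

*Proof.* If the bounds agree, a single transmission is optimal. Conversely, let $\Pi$ be $\lambda$-optimal. Choose a record $z$ of positive probability at which a transmission is made and after which no further transmission can occur. We may suppress all later announcements on this branch, since they affect neither $N$ nor $G_1,G_2$.

Because $W$ is positive, the pairs $(m_1,m_2)$ compatible with $z$ form a product set. On this set the induced channel produces the final record $(z,y)$ with probability

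$$
\Pr(z|m_1,m_2)\,W\big(y|x_1(m_1),x_2(m_2)\big)>0, \tag{5}
$$

where $x_j(m_j)$ is user $j$'s input at $z$.

If $x_1(\cdot)$ or $x_2(\cdot)$ were constant on this set, the gain at $z$ would be at most $c_{\rm T}(\lambda)<c(\lambda)$. Skipping this transmission would then give a protocol violating (1). So we can choose $m_1,m_1'$ with different inputs and $m_2,m_2'$ with different inputs.

The cross-ratio of (5) on these four pairs is a constant multiple of (4), so it differs from 1 for some $y$. The induced channel therefore has a core, and Lemmas 4 and 6 give $c(\lambda)=c_{\rm O}(\lambda)$.

No transmission has gain above $c_{\rm O}(\lambda)$. By optimality, the gain must then equal $c_{\rm O}(\lambda)$ at every record of positive probability where a transmission is made. At a first transmission, the record consists only of announcements. The inputs are then conditionally independent, and the gain is at most $c_{\rm I}(\lambda)$. Hence $c_{\rm I}(\lambda)=c_{\rm O}(\lambda)$. ∎

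**Example 3.** Let $Y=X_1X_2\oplus Z$ with $\Pr(Z=1)=p\in(0,1/2)$. The cross-ratios are $(1-p)/p$ and $p/(1-p)$. At $\lambda=(1,1)$, Lemma 1 and Example 2 give $c_{\rm T}<c_{\rm I}<c_{\rm O}$. By Theorem 4, no derived channel of Shannon attains the sum capacity, and neither does any bootstrapped strategy of bounded depth.

## V. Conclusion

We have given a necessary condition for the tightness of Shannon's inner bound that applies to every finite TWC. It yields exact criteria for all noisy binary channels and all binary-input common-output channels. For the noisy common-output channels of Theorem 4, the same method shows that adaptive strategies of finite depth can always be improved, unless Shannon's bounds coincide or time division is optimal.

The results do not determine the capacity region when adaptation helps, and the gains obtained from the proofs are very small. They also do not decide tightness in general when the bounds differ and every optimal input is transparent. It remains open whether Theorem 4 extends to separate outputs or to the noiseless multiplying channel.

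## Appendix

### A. Proof of Lemma 3

We have $G_j\le NC_j$, so the claim is immediate if $G_1G_2=0$. Assume $G_1,G_2>0$, and fix $R\in\mathcal C$ with $R_1,R_2>0$.

For an announcement at step $i$, let $h_i$ be its entropy given the receiver's view. Let $h^{(j)}$ be the sum of the $h_i$ over user $j$'s announcements, and put $\theta=h^{(1)}/R_1+h^{(2)}/R_2$. User 1's announcements are functions of $M_1$ and the record. By the chain rule, the mutual information between $M_1$ and user 2's final view is therefore $r_1=G_1+h^{(1)}$. Likewise, $r_2=G_2+h^{(2)}$.

Fix a small $\delta>0$, and run $m$ copies of the protocol in parallel. User $j$ takes its $m$ private variables from a random i.i.d. codebook of size $e^{m(r_j-\delta)}$. The steps are carried out as follows.

- For a transmission made with probability $N_i$, reserve $m(N_i+\delta)$ channel uses.
- For an announcement by user $j$, bin the $m$ announced symbols at random into $e^{m(h_i+\delta)}$ bins. The bin index is uniform over the code ensemble. Send it with a reliable two-way code whose rates are close to $R$, and use the opposite direction of that code for fresh message bits. The receiver recovers the symbols by Slepian–Wolf decoding.

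Averaged over the ensemble, the copies in an error-free execution are i.i.d. As $m\to\infty$, the reservations suffice and all announcements are recovered with probability tending to one. Each user then decodes the other's codeword by joint typicality with its final views.

Up to terms that vanish with $\delta$, each copy uses the channel $N+\theta$ times and delivers $r_j+\theta R_j-h^{(j)}=G_j+\theta R_j$ nats for user $j$. Hence, with $G=(G_1,G_2)$,

$$
(G+\theta R)/(N+\theta)\in\mathcal C .
$$

Let $t$ be the largest number with $tG/N\in\mathcal C$. It is positive by time division. Taking $R=tG/N$ gives $t\ge(N+\theta t)/(N+\theta)$, so $t\ge1$. ∎

### B. Proof of Lemma 5

**Step 1: A block whose type is hidden from user 1.** Let $\bar L$ be $L_2$ with all point masses merged into one symbol $*$. When $X_1=a$, only one point mass can occur, so $\bar L$ and $L_2$ are equivalent. By continuity, there is a distribution $p$ with full support on $\mathcal S_1$ such that

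$$
I(U;\bar L)>I(U;X_1,Y_1)
$$

when $X_1\sim p$ is independent of $(U,X_2)$.

Regard $X_2\to\bar L$ as a main channel and $X_2\to(X_1,Y_1)$ as an eavesdropper's channel. By the wiretap coding theorem [19, Thm. 17.11], this inequality gives codes whose error probability and unnormalized information leakage both tend to zero. Apply it to a one-bit message $b$. We obtain a length $r$, distributions $\sigma_0,\sigma_1$ on $\mathcal S_2^r$, and a test $\varphi$ such that, for $X_1^r\sim p^r$ and $X_2^r\sim\sigma_b$:

- **(B1)** $\Pr(\varphi(\bar L^r)\ne b)<1/16$ for $b=0,1$;
- **(B2)** the laws of $(X_1^r,Y_1^r)$ for $b=0$ and $b=1$ are at distance less than $2^{-12}$.

Exchanging labels if necessary, assume $\varphi(*,\dots,*)=0$. Both properties persist if $p^r$ is replaced by a nearby distribution $\mu$ on $\mathcal S_1^r$.

**Step 2: Encoding the test in a phase.** Let $\ell$ be the tensor product of the $r$ likelihood vectors. It determines its factors, so $\varphi$ is a function of $\ell$, and $\varphi(\ell)=0$ if $\ell$ is a point mass. User 2 assigns the transmitted word $x$ the posterior probability $e^{-\xi}$, where

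$$
\xi=\log\langle\mu,\ell\rangle-\log\big(\mu(x)\ell(x)\big).
$$

This formula is unchanged if $\mu$ is rescaled, so we may treat $\mu$ as an unnormalized positive vector.

Let $\mathcal L$ be the finite set of possible $\ell$ that are not point masses. The linear forms $\mu\mapsto\langle\mu,\ell\rangle$, $\ell\in\mathcal L$, are pairwise nonproportional, and none is a multiple of a coordinate. By unique factorization, a relation

$$
\prod_{\ell\in\mathcal L}\langle\mu,\ell\rangle^{n_\ell}\prod_{\ell\in\mathcal L,\ x:\,\ell(x)>0}\big(\mu(x)\ell(x)\big)^{m_{\ell,x}}=1
$$

with integer exponents and some $n_\ell\ne0$ holds only on a null set of $\mu$. Fix $\mu$ near $p^r$ that satisfies none of these countably many relations.

Kronecker's theorem [20] states that a real $\omega$ can make all $e^{i\omega\alpha_j}$ arbitrarily close to prescribed values $e^{i\theta_j}$, provided that $\sum n_j\theta_j\in2\pi\mathbb Z$ for every integer relation $\sum n_j\alpha_j=0$. We can therefore make each $e^{i\omega\log(\mu(x)\ell(x))}$ close to 1 and each $e^{i\omega\log\langle\mu,\ell\rangle}$ close to $(-1)^{\varphi(\ell)}$, for $\ell\in\mathcal L$. For point masses, $\xi=0$. So we can fix $\omega$ such that $|e^{i\omega\xi}-(-1)^{\varphi(\ell)}|<1/8$ always. By (B1), the numbers $\chi_b=\mathbb E[e^{i\omega\xi}\mid b]$ satisfy

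$$
|\chi_0-\chi_1|\ge1. \tag{6}
$$

Let $\alpha$ be the largest value of $\xi$. All constants below may depend on $\alpha$ and $\omega$, but not on $k$.

**Step 3: Taking a parity.** Use $k\ge2$ blocks. User 1 sends $X\sim\mu^k$. User 2 draws uniform bits $b_1,\dots,b_k$ with parity $e$ and uses $\sigma_{b_i}$ in block $i$. The two resulting input laws differ by $2^{1-k}(\sigma_0-\sigma_1)^{\otimes k}$. By (B2), the two laws of user 1's inputs and outputs are within $2^{-12k}$.

Let $O$ denote user 2's inputs and outputs, and let $\pi$ be the posterior of $X$ given $O$. Put $\Xi=-\log\pi(X)=\xi_1+\dots+\xi_k$, which lies in $[0,\alpha k]$. Write $\mathbb E_e$ for expectation under parity $e$. Each $b_i$ is uniform under both parities, so

$$
\mathbb E_0\Xi=\mathbb E_1\Xi,\qquad\big|\mathbb E_0e^{i\omega\Xi}-\mathbb E_1e^{i\omega\Xi}\big|=2^{1-k}|\chi_0-\chi_1|^k\ge2^{1-k}. \tag{7}
$$

**Step 4: Finding a threshold.** Put $f(t)=(1+t)\log(1+t)-t$ and

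$$
g(u)=e^{-u}f(e^u)=\int_0^1\log(1+se^u)\,ds .
$$

Then $g(u)=\mathbb E(u-Z)^+$, where $Z$ is the sum of independent standard logistic and standard exponential variables. Moreover,

$$
\mathbb Ee^{i\omega Z}=\frac{\pi\omega}{(1-i\omega)\sinh\pi\omega}\ne0,\qquad\mathbb Ee^{|Z|/2}<\infty,
$$

where $\pi$ in this formula is the usual constant.

Define $\Delta(\gamma)=\mathbb E_0g(\gamma-\Xi)-\mathbb E_1g(\gamma-\Xi)$. With $Z$ independent of $\Xi$, the functions $\Delta'$ and $\Delta''$ are the differences between the two distribution functions and the two densities of $\Xi+Z$.

Let $\tau=16^{-k}$ and $D=[\log\tau,\ \alpha k-\log\tau]$. The integral of $|\Delta''|$ outside $D$, and the values of $|\Delta'|$ at its endpoints, are $O(\sqrt\tau)=O(4^{-k})$. Using (7) and integrating by parts twice on $D$, we get

$$
2^{1-k}\,|\mathbb Ee^{i\omega Z}|\le\Big|\int_{\mathbb R}e^{i\omega\gamma}\Delta''(\gamma)\,d\gamma\Big|\le O(k)\max_D|\Delta|+O(4^{-k}).
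$$

For large $k$, we can therefore fix $\gamma\in D$ with

$$
|\Delta(\gamma)|=\Omega(2^{-k}/k). \tag{8}
$$

**Step 5: Turning the threshold into an entropy gap.** Put $\beta=\tau e^{-\gamma}\le1$. Let $Q$ be the law of a random subset of $\mathcal S_1^{rk}$ that contains each word independently with probability $\beta$. User 1 draws a set from $Q$ and, with probability $\tau$, adds $X$ to it. Call the result $\Theta$.

Given $X$, the density of $\Theta$ with respect to $Q$ is $1-\tau+e^\gamma\mathbf 1\{X\in\Theta\}$. Given $O$, its density is $1+\sum_x\zeta_x$, where

$$
\zeta_x=e^\gamma\pi(x)\big(\mathbf 1\{x\in\Theta\}-\beta\big).
$$

Under $Q$, the $\zeta_x$ are independent and centered, and $\sum_x\mathbb E_Q|\zeta_x|\le2\tau$. Every partial sum of them is at least $-\tau$.

Let $H_e=H(X|O,\Theta)$ under parity $e$. Expanding $I(X;\Theta|O)$ relative to $Q$ gives

$$
H_e=\mathbb E_e\Xi-\kappa+\mathbb E_e\,\mathbb E_Qf\Big(\sum_x\zeta_x\Big), \tag{9}
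$$

where $\kappa=D(P_{\Theta|X=x}\|Q)$ depends neither on $x$ nor on $e$.

We have $f(0)=f'(0)=0$ and $0\le f''\le2$ on $[-1/2,\infty)$. Hence $|f(u+v)-f(u)-f(v)|\le2|u||v|$ whenever the negative parts of $u$ and $v$ total at most $1/2$. Adding the $\zeta_x$ one at a time yields

$$
\Big|\mathbb E_Qf\Big(\sum_x\zeta_x\Big)-\sum_x\mathbb E_Qf(\zeta_x)\Big|\le2\sum_{x<x'}\mathbb E_Q|\zeta_x|\,\mathbb E_Q|\zeta_{x'}|\le4\tau^2 .
$$

Next,

$$
\mathbb E_Qf(\zeta_x)=\beta f\big((1-\beta)e^\gamma\pi(x)\big)+(1-\beta)f\big(-\tau\pi(x)\big).
$$

The second term lies in $[0,\tau^2\pi(x)^2]$. Since $0\le f'(t)\le t$ for $t\ge0$, the first term lies at most $\tau^2\pi(x)^2$ below $\beta f(e^\gamma\pi(x))$, and not above it. Finally,

$$
\sum_x\beta f(e^\gamma\pi(x))=\tau\sum_x\pi(x)\,g(\gamma+\log\pi(x)).
$$

So the last term of (9) is within $5\tau^2$ of $\tau\,\mathbb E_eg(\gamma-\Xi)$. By (7) and (8),

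$$
\delta:=|H_0-H_1|\ge\tau|\Delta(\gamma)|-10\tau^2=\Omega(32^{-k}/k). \tag{10}
$$

Relabel the parities so that $H_1<H_0$. The density of $\Theta$ given $X$ lies between $1/2$ and $1+e^\gamma$, so we also have the pointwise bound

$$
0\le-\log P(X|O,\Theta)\le\alpha k+\log\big(2(1+e^\gamma)\big)=O(k). \tag{11}
$$

**Step 6: Hashing.** Repeat the construction independently $m=2^{11k}$ times, with the same $e$ throughout. This defines $\nu_e$. Identify $\mathcal X_2$ with a cyclic group.

User 1 draws independent uniformly random functions $h$ and $h'$ of $X^m$. The function $h$ takes $\lceil e^{m(H_1+\delta/2)}\rceil$ values, and $h'$ takes values in $\mathcal X_2$. Put

$$
M=(X^m,\Theta^m,h,h'),\qquad T(M,s)=\big(\Theta^m,\ h,\ h',\ h(X^m),\ s+h'(X^m)\big).
$$

By (10), $m\delta^2/k^2\to\infty$. Thus, by (11) and Chebyshev's inequality, $-\log P(X^m|O^m,\Theta^m)$ lies within $m\delta/4$ of $mH_e$ with probability tending to one as $k\to\infty$.

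If $e=1$, user 2 lists the at most $e^{m(H_1+\delta/4)}$ sequences whose posterior is at least $e^{-m(H_1+\delta/4)}$. It finds $X^m$ from $h(X^m)$ with error probability at most $o(1)+e^{-m\delta/4}$, and then recovers $s$. This proves (a).

If $e=0$, the posterior of $X^m$ is at most $e^{-m(H_1+3\delta/4)}$ with probability $1-o(1)$. The leftover hash lemma [21] states that a random hash into $L$ values is within $\eta+\frac12\sqrt{Le^{-t}}$ of uniform, jointly with the hash function and the side information, if the posterior exceeds $e^{-t}$ with probability at most $\eta$. Applied to $(h,h')$, it gives distance $o(1)+O(e^{-m\delta/8})$. This proves (b).

Finally, $\Theta^m$, $h$, and $h'$ are generated from $X^m$ and independent randomness. By Step 3, the two laws of $(M,Y_1^n)$ are within $m2^{-12k}=2^{-k}$. This proves (c). ∎

### C. Proof of Lemma 1

Consider a binary-input channel with distinct rows $w,w'$ and capacity $C$. Let $I(p)$ be its mutual information when the first row has probability $p$, and put $\phi(p)=-p\log p$. We claim that $I/\phi$ is strictly increasing on $(0,1)$.

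The function

$$
-pI''(p)=\sum_{y:\,w_y\ne w_y'}\frac{(w_y-w'_y)^2}{w_y+w'_y(1-p)/p}
$$

is strictly increasing, because $w_y'>w_y$ for some $y$. Fix $p_0\in(0,1)$, and let $d=I-\kappa\phi$ with $\kappa=I(p_0)/\phi(p_0)$. Then $pd''(p)=pI''(p)+\kappa$ is strictly decreasing. Consequently, $d'(t_2)>\min(d'(t_1),d'(t_3))$ whenever $t_1<t_2<t_3$.

Now $d$ vanishes at $0$, $p_0$, and $1$. If $d(p)\le0$ for some $p\in(p_0,1)$, the mean value theorem gives $t_1<t_2<t_3$ with $d'(t_1)=0$ and $d'(t_2)\le0\le d'(t_3)$, a contradiction. This proves the claim. If $p^*$ achieves capacity, then $\phi(p^*)\le1/e$ gives

$$
I(p)>e\,\phi(p)\,C\qquad\text{for }p^*<p<1. \tag{12}
$$

Return to the TWC. Let $b$ be a value of $x_2$ attaining $C_1$, and let $a$ be a value of $x_1$ attaining $C_2$. Use independent inputs with $\Pr(X_1=a)=p$ and $\Pr(X_2=b)=q$. Then $R_1\ge qI_1(p)$ and $R_2\ge pI_2(q)$, where $I_1$ and $I_2$ are the mutual information functions of these two best channels. Let $p^*$ and $q^*$ be their maximizers.

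If $p^*+q^*>1$, the choice $(p^*,q^*)$ gives $R_1/C_1+R_2/C_2>1$. Otherwise $p^*q^*\le1/4<1/e$, and we can choose $p\in(p^*,1)$ and $q\in(q^*,1)$ with $pq=1/e$. By (12),

$$
R_1/C_1+R_2/C_2>e\big(q\phi(p)+p\phi(q)\big)=-e\,pq\log(pq)=1 . \qquad ∎
$$
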